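\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem{nota}{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\oM}{\overline M}
\newcommand{\ona}{\overline\nabla}
\newcommand{\vHp}{\vec H_\psi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of Reilly's inequality with density\\ and of its sharpness on shrinkers of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domingo-Juan, Miquel and Zhu showed that equality in Reilly's inequality for the Laplacian with density forces a submanifold of Euclidean space to be a shrinker for the mean curvature flow, and that equality does hold on Angenent's torus. Their proof of the second fact is computer assisted. We give short proofs of their theorems. The first eigenvalue of the torus is obtained from a reflection argument and a single Sturm comparison. Their criterion for shrinkers of revolution is obtained from a dimension count, in every dimension and without their symmetry hypothesis.
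\end{abstract}

\section{Introduction}

Bleecker and Weiner \cite{BW} and Reilly \cite{Re} bounded the first eigenvalue of a closed submanifold of Euclidean space by its extrinsic curvature, and Heintze \cite{He} treated curved ambient spaces. Batista, Cavalcante and Pyo \cite{BCP} carried these bounds over to manifolds with density. Domingo-Juan, Miquel and Zhu \cite{DMZ} then found that the Euclidean bound can be attained only by shrinkers, and proved that Angenent's torus \cite{An} attains it.

The purpose of this note is to prove the theorems of \cite{DMZ} by shorter arguments. The gain is greatest for the result on the torus, which takes up most of that paper. We first fix the notation.

Throughout, $M$ is a closed connected embedded $n$-dimensional submanifold of a Riemannian manifold $\oM$ with a smooth density $e^\psi$. We write $\nabla$ and $\ona$ for the gradients of $M$ and $\oM$, $\mu_g$ for the volume element of $M$, and $\vec H$ for the trace of its second fundamental form. Put
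\[
\mu_\psi=e^\psi\mu_g,\qquad V_\psi(M)=\int_M\mu_\psi,\qquad
\vHp=\vec H-(\ona\psi)^\perp,\qquad
\Delta_\psi u=\Delta u+\la\nabla\psi,\nabla u\ra,
\]
and let $\lambda_1$ be the least positive eigenvalue of $-\Delta_\psi$ on $M$. In Euclidean space, $F$ is the position vector of $M$ and $r_p=|F-p|$. We call $M$ a \emph{shrinker} centered at $p$ if $\vec H=C(F-p)^\perp$ with $C<0$. This is the equation $\vHp=0$ for the Gaussian density given by $\psi=a+\frac C2r_p^2$.

\begin{teor}[\cite{BCP,DMZ}]\label{T1}
If $\oM=\re^{n+k}$, then
\begin{equation}\label{reilly}
\lambda_1\le\frac{\int_M|\vHp+\ona\psi|^2\,\mu_\psi}{n\,V_\psi(M)}.
\end{equation}
Equality holds if and only if, for some $p\in\re^{n+k}$ and $a\in\re$,
\begin{equation}\label{equal}
\vec H=-\lambda_1(F-p)^\perp\qquad\text{and}\qquad\psi|_M=a-\tfrac12\lambda_1r_p^2 .
\end{equation}
When $k=1$ and $M$ has positive mean curvature or is a surface of genus $0$, equality holds exactly when $M$ is a round sphere on which $\psi$ is constant.
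\end{teor}

\begin{teor}[\cite{DMZ}]\label{T2}
Embed $\oM^{n+k}$ isometrically in a Euclidean space, with second fundamental form $\overline\alpha$, and let $b^2=n\max|\overline\alpha(v,v)|^2$, where $v$ runs over the unit vectors tangent to $M$. Then
\begin{equation}\label{reilly2}
\lambda_1\le b^2+\frac{\int_M|\vHp+\ona\psi|^2\,\mu_\psi}{n\,V_\psi(M)}.
\end{equation}
Let $\oM$ be the sphere $S^{n+k}$ of radius $R$ about $0\in\re^{n+k+1}$, so that $b^2=n/R^2$. If equality holds, then $\psi|_M$ is constant, the mean curvature vector of $M$ in $\re^{n+k+1}$ is $-\lambda_1(F-p)=-\lambda_1(F-p)^\perp$ for some point $p$, and one of the following occurs:
\begin{itemize}
\item[i)] $p=0$ and $M$ is minimal in $S^{n+k}$;
\item[ii)] $p\ne0$, $k=1$ and $M$ is a geodesic sphere with Euclidean center $p$;
\item[iii)] $p\ne0$, $k>1$ and $M$ is minimal in a geodesic sphere $S^{n+k-1}$ with Euclidean center $p$.
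\end{itemize}
Conversely, let $\psi|_M$ be constant. Then equality holds in case ii). In cases i) and iii) it holds if and only if $\lambda_1=n/R_0^2$, where $R_0$ is the Euclidean radius of the sphere in which $M$ is minimal.
\end{teor}

The constant $b$ is the one obtained in \cite{DMZ}. It is at most a constant depending only on $\oM$ and $n$ when $\overline\alpha$ is bounded, for instance when $\oM$ is compact. For minimal hypersurfaces of a sphere, the condition $\lambda_1=n/R_0^2$ is Yau's conjecture (see \cite[Section 5]{Br13}).

The analogous question for a shrinker is whether $\lambda_1=-C$. Ding and Xin \cite{DX} proved that $-C/2\le\lambda_1\le-C$ for hypersurfaces. The main theorem answers the question for certain hypersurfaces of revolution. Let $z$ be the coordinate along the axis and $\rho$ the distance to the axis, with $z(p)=0$. We say that a shrinker of revolution is \emph{of Angenent type} if its profile is a closed curve in the half-plane $\rho>0$, is symmetric under $z\mapsto-z$, and its part in $z>0$ is the graph of a smooth function of $\rho$ on an interval. The shooting construction of \cite{An} produces a torus of this type for every $n\ge2$. This is all we use about Angenent's torus.

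\begin{teor}\label{T3}
Let $M^n\subset\re^{n+1}$, $n\ge2$, be a shrinker centered at $p$ and invariant under the rotations about an axis through $p$, and let $\psi=a+\frac C2r_p^2$. Suppose that
\begin{itemize}
\item[a)] the set $M\cap\{r_p=\sqrt{n/(-C)}\}$ has at most two connected components, or
\item[b)] $M$ is of Angenent type.
\end{itemize}
Then
\[
\lambda_1=-C=\frac{\int_M|\vHp+\ona\psi|^2\,\mu_\psi}{n\,V_\psi(M)}.
\]
\end{teor}

Theorem 3 of \cite{DMZ} is case a) for $n=2$, with the additional hypothesis of a reflection symmetry. Its proof there uses Brendle's classification in genus $0$ \cite{Br16}, separation of variables on a warped product, Courant's nodal theorem, and the oscillation theory of periodic Sturm--Liouville problems. Angenent's torus is then shown to satisfy a) by estimates with exponential integrals, results of \cite{DK,KM}, and a Runge--Kutta computation with error bounds. None of these tools is needed for Theorem \ref{T3} here, and we prove case b) directly, without locating the intersection with the sphere. For completeness we also show that b) implies a), in Theorem \ref{T4}.

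Two recent works are close to this one. Matinpour \cite{Ma} states the equality $\lambda_1=-C$ for embedded shrinkers in $\re^3$ with dihedral symmetry, and argues through nodal sets and Brendle's two-piece property. Perdomo and Wei \cite[Lemmas 2.2--2.4]{PW} prove, without a computer, that $r_p$ has just two critical points on any embedded closed profile. They use \cite{KM} and first rule out umbilical points. Their result contains Theorem \ref{T4}; see also Duan \cite[Section 2]{Du} for $n=2$.

Several of our ingredients are known. The use of the eigenfunction $r_p^2+n/C$ in case a) comes from \cite{DMZ}. The invariance of a low eigenfunction under reflections is an idea of Choe and Soret \cite{CS}, also used in \cite{Ma}. Expanding the position vector in eigenfunctions is the method of Chen \cite{Ch}. Lemmas \ref{barta} and \ref{sturm} are forms of Barta's inequality and of Sturm's comparison theorem, and we include their proofs. What shortens the proof of Theorem \ref{T3} is a dimension count in case a) and, in case b), comparing the \emph{derivative} of an eigenfunction with the derivative of $\rho$.

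\section{Preliminaries}

For smooth functions on $M$ the divergence theorem gives
\begin{equation}\label{parts}
\int_Mu\,\Delta_\psi v\,\mu_\psi=-\int_M\la\nabla u,\nabla v\ra\,\mu_\psi ,
\end{equation}
and this remains true for Lipschitz $u$. The space $L^2(\mu_\psi)$ is the orthogonal sum of the eigenspaces of $-\Delta_\psi$, whose distinct eigenvalues we write as $0<\lambda_1<\lambda_2<\cdots$. In Euclidean space $\Delta F=\vec H$, so that
\begin{equation}\label{DF}
\Delta_\psi F=\vec H+\nabla\psi=\vHp+\ona\psi,\qquad|\nabla F|^2=n.
\end{equation}

\begin{lema}\label{barta}
Suppose $\Delta_\psi h=-\lambda h$ on $M$. If a smooth function $v$ vanishes at every zero of $h$, then
\[
\int_M|\nabla v|^2\,\mu_\psi\ge\lambda\int_Mv^2\,\mu_\psi .
\]
\end{lema}

\begin{proof}
For $\varepsilon>0$, the Lipschitz function $\varphi=\max(|v|-\varepsilon,0)$ has compact support in $\{h\ne0\}$. Almost everywhere on that set,
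\[
|\nabla v|^2\ge|\nabla\varphi|^2=\Big|\nabla\varphi-\frac\varphi h\nabla h\Big|^2+\Big\la\nabla\frac{\varphi^2}h,\nabla h\Big\ra .
\]
By \eqref{parts}, the last term has integral $\lambda\int_M\varphi^2\mu_\psi$. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Write $F=p+\sum_{j\ge1}F_j$, where $p$ is the $\mu_\psi$-average of $F$ and $\Delta_\psi F_j=-\lambda_jF_j$. Since $nV_\psi(M)=\int_M|\nabla F|^2\mu_\psi$,
\begin{equation}\label{gap}
\int_M|\Delta_\psi F|^2\mu_\psi-\lambda_1\,nV_\psi(M)=\sum_{j\ge1}\lambda_j(\lambda_j-\lambda_1)\int_M|F_j|^2\mu_\psi\ \ge\ 0 .
\end{equation}
By \eqref{DF} this is \eqref{reilly}. Equality holds if and only if
\begin{equation}\label{eig}
\Delta_\psi F=-\lambda_1(F-p),
\end{equation}
and any point $p$ satisfying \eqref{eig} is the average of $F$. The normal and tangential parts of \eqref{eig} are the two conditions \eqref{equal}.

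For the last assertion we use, as \cite{DMZ} does, that a closed embedded shrinking hypersurface is a round sphere if its mean curvature is positive (\cite{Hu} for $n\ge2$, \cite{AL} for $n=1$) or if it is a surface of genus $0$ \cite{Br16}. Such a sphere is centered at $p$, so \eqref{equal} makes $\psi|_M$ constant. Conversely, on a round sphere of radius $R$ with $\psi$ constant, both sides of \eqref{reilly} equal $n/R^2$. \qed

\section{Proof of Theorem \ref{T2}}

An isometric embedding of $\oM$ exists by Nash's theorem. Formula \eqref{gap} involves only $F$ and $\psi|_M$, so it applies to the resulting embedding of $M$. For an orthonormal frame $e_i$ of $M$,
\[
\Delta_\psi F=\sum_{i=1}^n\overline\alpha(e_i,e_i)+(\vHp+\ona\psi).
\]
The two terms are orthogonal, and the first has squared length at most $nb^2$. Hence \eqref{gap} gives \eqref{reilly2}.

For the sphere the first term is $-nF/R^2$, of squared length exactly $nb^2$. So equality in \eqref{reilly2} is equivalent to \eqref{eig}. The scalar product of \eqref{eig} with $F$ gives $\la F-p,F\ra=n/\lambda_1$. Thus $\la F,p\ra$ is constant, and therefore equal to its average $|p|^2$. It follows that
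\[
\la F-p,p\ra=0,\qquad|F-p|^2=n/\lambda_1 .
\]
In particular $F-p$ is normal to $M$. By \eqref{eig}, $\nabla\psi=0$ and the Euclidean mean curvature vector is $-\lambda_1(F-p)$. This vector is normal to the sphere $\Sigma=\{y\in S^{n+k}:\la y-p,p\ra=0\}$, which has center $p$ and contains $M$. So $M$ is minimal in $\Sigma$. If $p=0$ this is i). Otherwise $\dim\Sigma=n+k-1$, and we obtain ii) or iii).

Conversely, if $\psi|_M$ is constant and $M$ is minimal in a sphere of center $p$ and radius $R_0$, then $\Delta_\psi F=-(n/R_0^2)(F-p)$. So \eqref{eig} holds exactly when $\lambda_1=n/R_0^2$, which is true if $M$ is the whole sphere. \qed

\section{Proof of Theorem \ref{T3}}

After a translation and a dilation, $p=0$ and $C=-1$. Then \eqref{DF} gives
\begin{equation}\label{two}
\Delta_\psi F=-F,\qquad\Delta_\psi f=-2f,\quad\text{where }f=|F|^2-n .
\end{equation}
Hence $\int_M|\Delta_\psi F|^2\mu_\psi=\int_M|\nabla F|^2\mu_\psi=nV_\psi(M)$. So the right side of \eqref{reilly} equals $1$, and we only have to exclude $\lambda_1<1$.

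The profile $\Gamma$ of $M$ is a simple closed curve in $\rho>0$ or an arc with both ends on the axis. Parametrize it by arc length as $(\rho(s),z(s))$. On rotationally invariant functions, away from the axis, $\Delta_\psi$ is the operator
\[
Lu=\frac{(wu')'}w,\qquad w=\rho^{n-1}e^{-(\rho^2+z^2)/2}.
\]
From \eqref{two} we have
\begin{equation}\label{L}
Lz=-z,\qquad Lf=-2f,\qquad L(z^2)=2z'^2-2z^2,\qquad L\rho=\frac{n-1}\rho-\rho .
\end{equation}
The last formula follows by applying $L$ to $\rho^2=f+n-z^2$ and using $\rho'^2+z'^2=1$. By uniqueness for the linear equation $Lf=-2f$, if $f$ vanishes on a subarc of $\Gamma$ then it vanishes identically.

For functions $u,v$ on $\Gamma$ put $W(u,v)=w(u'v''-v'u'')=(wu')Lv-(wv')Lu$. Differentiating the second expression gives
\begin{equation}\label{W}
W(u,v)'=w\,\big(u'(Lv)'-v'(Lu)'\big).
\end{equation}

\begin{lema}\label{sturm}
Let $u,v$ be smooth on an arc $[s_1,s_2]$ of $\Gamma$ in $\rho>0$. Suppose that on $(s_1,s_2)$ we have $v'\ne0$ and
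\[
(Lu)'=-Pu',\qquad(Lv)'=-Qv',
\]
with functions $P<Q$. If $u'(s_1)=u'(s_2)=0$, then $u$ is constant on the arc.
\end{lema}

\begin{proof}
Otherwise, after passing to a component of $\{u'\ne0\}$ and changing signs, we may assume that $u'>0$ and $v'>0$ on $(s_1,s_2)$. At the endpoints $W(u,v)=-wv'u''$, which is $\le0$ at $s_1$ and $\ge0$ at $s_2$. But $W(u,v)'=(P-Q)\,wu'v'<0$ in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\lambda_1<1$, and let $u$ be an eigenfunction for $\lambda_1$.

\medskip\noindent
{\bf Step 1.} \emph{If the reflection $\sigma$ in a hyperplane $e^\perp$ preserves $M$, then $u\circ\sigma=u$.}

The function $v=u-u\circ\sigma$ satisfies $\Delta_\psi v=-\lambda_1v$ and vanishes at the zeros of $h=\la F,e\ra$. Since $\Delta_\psi h=-h$, Lemma \ref{barta} gives $\lambda_1\int_Mv^2\mu_\psi\ge\int_Mv^2\mu_\psi$. Hence $v=0$.

The reflections in hyperplanes containing the axis preserve $M$ and generate $O(n)$. So $u$ is a function on $\Gamma$.

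\medskip\noindent
{\bf Step 2.} \emph{Case a) is impossible.}

If $f\equiv0$, then $M$ is the sphere of radius $\sqrt n$, for which $\lambda_1=1$. Otherwise $f$ vanishes on no subarc, so by a) it has at most two zeros on $\Gamma$. The functions $1,u,z$ are eigenfunctions with the distinct eigenvalues $0,\lambda_1,1$, so they span a space of dimension three. Some $v\ne0$ in this space vanishes at the zeros of $f$. Lemma \ref{barta} with $h=f$, and the orthogonality of $1,u,z$, give
\[
2\int_Mv^2\mu_\psi\le\int_M|\nabla v|^2\mu_\psi\le\int_Mv^2\mu_\psi ,
\]
a contradiction.

\medskip\noindent
{\bf Step 3.} \emph{Case b) is impossible.}

Let $[0,\ell]$ parametrize the half $z\ge0$ of $\Gamma$, oriented so that $\rho'<0$ on $(0,\ell)$. By Step 1, $u$ is invariant under $z\mapsto-z$, so $u'(0)=u'(\ell)=0$. By \eqref{L},
\[
(Lu)'=-\lambda_1u',\qquad(L\rho)'=-\Big(1+\frac{n-1}{\rho^2}\Big)\rho' .
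\]
Lemma \ref{sturm} with $v=\rho$ shows that $u$ is constant, a contradiction.
\end{proof}

The same lemma recovers the statement for which \cite{DMZ} used a computer.

\begin{teor}\label{T4}
On a shrinker of Angenent type, $r_p$ is strictly monotone along each half of $\Gamma$, and the circle $r_p=\sqrt{n/(-C)}$ meets $\Gamma$ in exactly two points.
\end{teor}

\begin{proof}
We keep the normalization above and the parametrization of Step 3, so $\rho'<0<z$ on $(0,\ell)$. At a critical point of $z$ in this interval, $z''=-z<0$. So there is exactly one such point $s_0$, with $z'>0$ before it and $z'<0$ after it. Thus $f'=2(\rho\rho'+zz')<0$ on $[s_0,\ell)$.

Let $\kappa=\rho'z''-z'\rho''$ be the curvature of $\Gamma$. Then $w\kappa=W(\rho,z)$, and \eqref{L} and \eqref{W} give the known identity (compare \cite[(3.1)]{PW})
\[
(w\kappa)'=(n-1)\,w\,\rho'z'/\rho^2 .
\]
This is negative on $(0,s_0)$, and $\kappa(s_0)=\rho'(s_0)z''(s_0)>0$. Hence on $(0,s_0)$ we have $\kappa>0$ and $z''=\kappa\rho'<0$. On that interval, by \eqref{L},
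\[
(Lf)'=-2f',\qquad\big(L(z^2)\big)'=-\Big(2-\frac{2z''}z\Big)(z^2)',\qquad2-\frac{2z''}z>2,\qquad(z^2)'>0 .
\]
By symmetry $f'(0)=0$. If $f'$ had another zero $s_2\in(0,s_0)$, Lemma \ref{sturm} with $u=f$ and $v=z^2$ would make $f$ constant on $[0,s_2]$. Then $f=-\frac12Lf$ would vanish there, hence everywhere, contrary to $f'(s_0)<0$. So $f'<0$ on all of $(0,\ell)$.

Finally, $\int_Mf\,\mu_\psi=0$ by \eqref{two}, so $f$ changes sign. It therefore has exactly one zero in $[0,\ell]$, which is interior, and one more on the reflected half.
\end{proof}

\begin{nota}
According to the recent preprint \cite[Corollary 1.3]{PW}, which builds on \cite{KM}, a closed embedded shrinker of revolution is a round sphere or Angenent's torus. For $n=2$ see also \cite{Du}. Combined with that classification, which is not used above, Theorem \ref{T3} gives $\lambda_1=-C$ for every closed embedded shrinking hypersurface of revolution.
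\end{nota}

\end{document}
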